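\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bfr}{{\bf r}}
\newcommand{\bfR}{{\bf R}}
\newcommand{\bfE}{{\bf E}}
\newcommand{\bfA}{{\bf A}}
\newcommand{\bfT}{{\bf T}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfq}{{\bf q}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\bin}[2]{{{#1}\choose{#2}}}

\begin{document}

\title[Optimal transitions driven by vortex beams]
{Optimal electronic and center of mass transitions driven by vortex beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly light of fixed power can drive a transition that gives
$L$ units of angular momentum to the center of mass of a harmonically trapped
atom. The optimization runs over all Maxwell beams within a given aperture and
over all initial and final trap eigenstates. No paraxial, small-spread or
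multipolar expansion is made. For a wide aperture the optimal center of mass
factor is exactly $2^{-L-1}\bin{L}{\lfloor L/2\rfloor}$. It is reached by a
Laguerre-Gaussian beam whose waist equals the oscillator length and which reverses
the circulation of the atom. For every $L$ and every aperture we find the optimum
up to constant factors, including transitions in which the electron also takes
orbital angular momentum. At fixed aperture the optimum falls as $1/L$, not
exponentially. When the aperture grows with $L$, it changes from order $L^{-3/4}$
to order $L^{-1/2}$ at an explicit threshold.
\end{abstract}

\pacs{32.80.Lg, 42.50.Vk}

\section{Introduction}

Laguerre-Gaussian (LG) beams carry orbital angular momentum (OAM) \cite{allen},
which an absorbing atom shares between its electronic and its center of mass (CM)
motion \cite{vanenk,babiker}. Alexandrescu, Di Fabrizio and Cojoc \cite{adc}
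obtained the selection rules and CM transition probabilities of a trapped atom in
a paraxial LG beam without radial nodes. They assumed that the spread $w_R$ of the
atom is much smaller than the waist $w_0$. Each unit of OAM given to the CM then
costs a further power of $w_R/w_0$.

J\'auregui \cite{jauregui04,jauregui15} removed the paraxial approximation, wrote
the amplitude for a general angular spectrum, and optimized the parameters of LG
and Bessel beams for given transitions. Verde {\it et al.} \cite{verde} treated
the motional sidebands of trapped atoms in general vector beams, and transfer to
both the electron and the CM has been observed \cite{schmiegelow,stopp}. Recently
Pavlov {\it et al.} \cite{pavlov} found that, for a free Gaussian atomic packet at
fixed photon flux, the transfer rate decreases exponentially with the photon OAM.
Ghobadi {\it et al.} \cite{ghobadi} optimized the ring intensity of a focused
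vortex beam, a problem that does not involve the quantized motion.

These atomic calculations concern chosen beams or chosen states. They do not say
how much of the dependence on the winding number is unavoidable. Here we settle
this question for the trap of Ref.~\cite{adc}, by optimizing over the beam and
over both CM states. The results are Theorems 1 and 2 of section \ref{results}.
To our knowledge both are new.

\section{The atom-radiation system}

As in Ref.~\cite{adc}, the atom consists of charges $\pm e$ with masses $m_n$ and
$m_e$, total mass $m_t$, CM coordinate $\bfR$ and relative coordinate $\bfr$. The
electronic states $\Psi_i$, $\Psi_f$ have definite magnetic quantum numbers, which
differ by $\Delta m$. The transverse CM motion is an isotropic oscillator with
ground state proportional to $\exp(-R_\perp^2/2w_R^2)$. We label its eigenstates
$|a,b\ket$ by the numbers of quanta circulating in the two senses. The energy and
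angular momentum quantum numbers are $N=a+b$ and $M=a-b$. For a transition
$|a,b\ket\to|a',b'\ket$ we put
\be
L=|\Delta M|=|(a'-b')-(a-b)|\geq1 .
\ee
The axial state $\chi(R_z)$ is arbitrary.

The field is $\bfE\,\rme^{-\rmi\omega t}+{\rm c.c.}$, where $\bfE$ is any
superposition of plane waves in a cone of half-angle $\alpha<\pi/2$ about the $z$
axis:
\be
\bfE(\bfr)=\int_{\theta\leq\alpha}\rmd\Omega\;\bfA(\bfk)\,\rme^{\rmi\bfk\cdot\bfr},
\qquad \bfk\cdot\bfA=0,\qquad |\bfk|=k=\omega/c .
\label{field}
\ee
This solves Maxwell's equations exactly and carries the power
\be
W=\frac{8\pi^2\epsilon_0c}{k^2}\int\rmd\Omega\,|\bfA|^2 .
\label{power}
\ee
We keep $W$, $k$ and $\alpha$ fixed. It is convenient to replace the angles
$\theta$ and $\alpha$ by
\be
x=\frac14(kw_R\sin\theta)^2,\qquad X=\frac14(kw_R\sin\alpha)^2 .
\ee
The small-spread regime of Ref.~\cite{adc} corresponds to $X\ll1$.

\section{The interaction Hamiltonian}

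We use the Power-Zienau-Woolley Hamiltonian of Refs.~\cite{babiker,adc}, which
contains all electric multipoles. Its absorption part is
\be
\fl H_{\rm int}=\frac{e}{m_t}\,\bfr\cdot\int_0^1\rmd\lambda
\left[m_n\bfE\Big(\bfR+\lambda\frac{m_n}{m_t}\bfr\Big)
+m_e\bfE\Big(\bfR-\lambda\frac{m_e}{m_t}\bfr\Big)\right].
\ee
The coordinates separate for each plane wave \cite{jauregui15}. The matrix element
between the electronic and transverse states is therefore
\be
{\cal M}(R_z)=\int\rmd\Omega\;\bfA\cdot\bfT(\bfk)\,F(\bfk_\perp)\,\rme^{\rmi k_zR_z},
\label{element}
\ee
where $F(\bfq)=\bra a',b'|\rme^{\rmi\bfq\cdot\bfR_\perp}|a,b\ket$ and
\be
\fl\bfT(\bfk)=\frac{e}{m_t}\bra\Psi_f|\,\bfr\int_0^1\rmd\lambda
\left[m_n\rme^{\rmi\lambda m_n\bfk\cdot\bfr/m_t}
+m_e\rme^{-\rmi\lambda m_e\bfk\cdot\bfr/m_t}\right]|\Psi_i\ket .
\ee
Only the product form of (\ref{element}) is used below. Internal magnetic moments
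or further electrons would change $\bfT$ and nothing else. Couplings proportional
to the CM velocity are neglected, as in Ref.~\cite{adc}.

The operator $\rme^{\rmi\bfk_\perp\cdot\bfR_\perp}$ displaces each of the two
circular modes by an amplitude of modulus $\sqrt x$. The matrix elements of a
displacement \cite{cahill} give $|F|^2=p_1(x)p_2(x)$. Here
$p_1=p_{n_1}^{j_1}$, $p_2=p_{n_2}^{j_2}$ and
\be
p_n^j(x)=\frac{n!}{(n+j)!}\,x^j\rme^{-x}\,[L_n^j(x)]^2 ,
\ee
with $n_1=\min(a,a')$, $j_1=|a'-a|$, $n_2=\min(b,b')$ and $j_2=|b'-b|$. Each
$p_n^j$ is a probability density on $(0,\infty)$. It is also a transition
probability, so $p_n^j\leq1$. The transitions with $|\Delta M|=L$ are those with
\be
j_1+j_2=L\qquad\mbox{or}\qquad|j_1-j_2|=L ,
\label{constraint}
\ee
and $n_1,n_2\geq0$ are free.

The strength of the transition, summed over final axial states, is
$P=\int\rmd R_z\,|\chi|^2|{\cal M}|^2$. It multiplies the first-order transition
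probability of a resolved line. Let $\bfT_\perp$ be the part of $\bfT$ orthogonal
to $\bfk$. By axial symmetry, $\rho(x)=|\bfT_\perp|^2/\cos\theta$ does not depend
on the azimuth. Apply the Cauchy-Schwarz inequality to (\ref{element}), and use
(\ref{power}) together with
$\rmd\Omega=2\,\rmd x\,\rmd\varphi/(k^2w_R^2\cos\theta)$. This gives
\be
P\leq P_0\int_0^X\rho\,p_1p_2\,\rmd x,\qquad P_0=\frac{W}{2\pi\epsilon_0c\,w_R^2}.
\label{matching}
\ee
The bound is reached by the beam $\bfA\propto\bfT_\perp^*F^*$ in the limit of
tight axial confinement at $R_z=0$. This is the known prescription of matching the
beam to the time-reversed emission pattern \cite{sondermann}. The remaining
problem is to maximize (\ref{matching}) over the infinitely many pairs of CM
states.

The electronic transition enters only through $\rho$. We write
\be
\rho_-\,(x/X)^s\leq\rho(x)\leq\rho_+\,(x/X)^s,\qquad 0\leq x\leq X,
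\label{weight}
\ee
with an integer $s\geq0$ and constants $\rho_\pm>0$. Since $\bfT$ is analytic in
$\bfk$, this is possible whenever $\rho$ has no zero for $0<\theta\leq\alpha$. In
particular it is possible for every allowed transition if $\alpha$ is small
enough. Three examples hold for any $\alpha<\pi/2$:
\begin{itemize}
\item A dipole transition with $\Delta m=\pm1$ and moment $d$ has
$\rho=d^2(1+\cos^2\theta)/(2\cos\theta)$, so $s=0$.
\item A dipole transition with $\Delta m=0$ has $\rho=d^2\sin^2\theta/\cos\theta$,
so $s=1$.
\item A quadrupole transition with $\Delta m=\pm2$, in which the electron takes
one unit of OAM, has $\rho\propto\sin^2\theta\,(1+\cos^2\theta)/\cos\theta$, so
$s=1$.
\end{itemize}
Let $P_{\max}$ be the supremum of $P$ over all beams and all CM states with
$|\Delta M|=L$. Then
\be
\fl\rho_-S_s\leq\frac{P_{\max}}{P_0}\leq\rho_+S_s,\qquad
S_s(L,X)=\sup\int_0^X\Big(\frac xX\Big)^sp_1p_2\,\rmd x ,
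\label{S}
\ee
where the supremum is over all $n_1,n_2$ and all $j_1,j_2$ obeying
(\ref{constraint}).

\section{Selection rules and transition probabilities}
\label{results}

A rotation of $\bfk$ through $\varphi$ about the axis multiplies $F$ by
$\rme^{-\rmi\Delta M\varphi}$. It rotates $\bfT$ and multiplies it by
$\rme^{-\rmi\Delta m\varphi}$. A beam of total angular momentum $l+\sigma$ (winding
number plus spin, in the paraxial limit) thus obeys the familiar rule
$\Delta M+\Delta m=l+\sigma$ \cite{vanenk,adc}. The optimal beam is of this type.
Since $p_1p_2$ has finitely many zeros, every pair of trap states can be connected
by some beam, provided $\bfT_\perp\not\equiv0$. The question is how strongly. Put
\be
\beta_L=2^{-L}\bin{L}{\lfloor L/2\rfloor}.
\ee
This sequence is non-increasing, and Wallis' inequalities give
\be
\sqrt{\frac{2}{\pi(L+2)}}\leq\beta_L\leq\sqrt{\frac{2}{\pi L}} .
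\label{wallis}
\ee

\medskip\noindent{\bf Theorem 1.} {\it For every transition with
$\Delta M=L\geq1$,
\be
\int_0^\infty p_1p_2\,\rmd x\leq\frac{\beta_L}{2}.
\label{thm1}
\ee
Equality holds if and only if $a=b'=0$ and $|a'-b|\leq1$. For $\Delta M=-L$ the
two senses of circulation are exchanged.}

\medskip\noindent{\bf Theorem 2.} {\it For each integer $s\geq0$ there are
positive constants $c_s$ and $C_s$ such that
$c_s\Phi\leq S_s(L,X)\leq C_s\Phi$ for all $L\geq1$ and $X>0$, where
\be
\fl\Phi=\left\{\begin{array}{ll}
\displaystyle\frac{\min(X,X^{1/4})}{\sqrt{L\,(L-2X+\sqrt L)}}, & X\leq L/2,\\[3ex]
\displaystyle\Big(\frac LX\Big)^s\frac1{\sqrt L}+\frac{1}{X^{1/4}\sqrt{L+\sqrt X}},
\qquad & X>L/2 .
\end{array}\right.
\label{thm2}
\ee}

\medskip
In the proofs, $c$ and $C$ denote positive constants that depend at most on $s$.
Two technical estimates are proved in the appendices.

\subsection{The exact optimum}

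We prove Theorem 1. Let $\ell_a(x)=\rme^{-x/2}L_a(x)$. The Fourier transform of
the density of the state $|a,b\ket$ is $\ell_a\ell_b$. The function $F$ is the
Fourier transform of the product of the initial wave function and the conjugate
final one. Plancherel's theorem therefore expresses the overlap of the two
densities in two ways:
\be
I:=\int_0^\infty p_1p_2\,\rmd x=\int_0^\infty\ell_a\ell_b\ell_{a'}\ell_{b'}\,\rmd x .
\label{four}
\ee

Expand $|a,b\ket$ in Cartesian oscillator states. The probability of $i$ quanta
along a given axis is a squared Wigner function,
\be
B_{ab}(i)=\left|d^{\,J}_{J-i,\,(a-b)/2}(\pi/2)\right|^2,\qquad J=\frac{a+b}2 .
\ee
For $\bfq$ along that axis, $\rme^{\rmi\bfq\cdot\bfR_\perp}$ displaces only one
Cartesian oscillator, by an amplitude of modulus $\sqrt{2x}$. Taking its
expectation value gives
\be
\ell_a(x)\,\ell_b(x)=\sum_{i=0}^{a+b}B_{ab}(i)\,\ell_i(2x).
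\label{product}
\ee
This positive expansion and the integral (\ref{four}) are classical
\cite{koornwinder,aik}.

The right side of (\ref{four}) is symmetric in its four indices. We may thus pair
$a'$ with $b$, and $a$ with $b'$. By (\ref{product}) and the orthonormality of the
$\ell_i$,
\be
2I=\sum_iB_{a'b}(i)\,B_{ab'}(i).
\label{regroup}
\ee
Put $n=a'+b$ and $n_0=a+b'$. The condition $\Delta M=L$ reads $n=L+n_0$. There are
three cases.

(i) If $n_0=0$, then $2I=B_{a'b}(0)=2^{-L}\bin Lb$. This is at most $\beta_L$,
with equality exactly when $|a'-b|\leq1$.

(ii) If $n_0\geq2$, we use the estimate of \ref{maxima},
\be
B_{a'b}(i)\leq\sqrt{\frac{2}{\pi(n+1/6)}}\qquad\mbox{for all }i .
\label{entry}
\ee
The $B_{ab'}(i)$ sum to one and $n+1/6>L+2$. Hence (\ref{regroup}) and
(\ref{wallis}) give $2I<\beta_L$.

(iii) If $n_0=1$, then $B_{ab'}(0)=B_{ab'}(1)=1/2$ and $n\geq2$. With $D=|a'-b|$
we have $B_{a'b}(1)=B_{a'b}(0)D^2/n$, so that
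\be
2I=\frac12\Big(1+\frac{D^2}n\Big)\,2^{-n}\bin nb .
\ee
Raising $D$ by two multiplies the binomial coefficient by
$(1-y)/(1+y)\leq\rme^{-2y}$, where $y=(D+1)/(n+1)$. Starting from $D=0$ or $D=1$,
we find $2^{-n}\bin nb\leq\beta_n\exp[-(D^2-1)/(2n+2)]$. With $z=D^2/(n+1)$ it
follows that
\be
2I\leq\frac{\rme^{1/6}}2\Big(1+\frac{3z}2\Big)\rme^{-z/2}\beta_n
\leq\frac32\,\rme^{-1/2}\beta_n<\beta_L .
\ee
This proves Theorem 1.

\subsection{Upper bounds at finite aperture}

We use the following estimates, in which $p=p_n^j$ and $\tilde p$ is any member of
the same family:
\begin{eqnarray}
p(x)\leq\frac1{2\sqrt x}, \label{sup}\\
\int_0^Yp\,\tilde p\,\rmd x\leq\frac{C\,Y^{1/4}}{\sqrt{j^2-Y^2}}
\qquad(1\leq Y<j), \label{left}\\
\int_Y^\infty p\,\tilde p\,\rmd x\leq\frac{C}{Y^{1/4}\sqrt{Y-j}}
\qquad(Y\geq1,\ Y>j). \label{right}
\end{eqnarray}
The first is proved in \ref{maxima}, and the other two in \ref{tails}. The
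constants do not depend on any of the indices.

Suppose first that $X\leq L/2$. It suffices to take $s=0$. By (\ref{constraint})
we may assume $j_1\geq L/2$.
\begin{itemize}
\item If $X\leq1$, the standard integral $\int_0^\infty x^{-1}p_n^j\,\rmd x=1/j$
and $p_2\leq1$ give $S_0\leq2X/L\leq C\Phi$.
\item If $X\geq1$ and $L-2X\geq\sqrt L$, then
$j_1^2-X^2\geq L(L-2X+\sqrt L)/8$. Relation (\ref{left}) gives $S_0\leq C\Phi$.
\item If $X\geq1$ and $L-2X<\sqrt L$, then $X\geq L/4$ and
$\Phi\geq cL^{-1/2}$. Theorem 1 gives $S_0\leq C\Phi$.
\end{itemize}

Now let $X>L/2$. For $s=0$, Theorem 1 is enough. For $s\geq1$, split off the
intervals $[\xi/2,\xi]$ with $\xi=X,X/2,X/4,\dots$ as long as $\xi>4L$. By
Theorem 1, the remaining interval contributes at most $(4L/X)^s\beta_L/2$.

By (\ref{constraint}), every point of $[\xi/2,\xi]$ lies at distance at least
$L/2$ from $j_1$ or from $j_2$. Let $j$ be either index. On the part of the
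interval where $x\leq j-L/2$, apply (\ref{left}) with $Y=\min(\xi,j-L/2)$. On the
part where $x\geq j+L/2$, apply (\ref{right}) with $Y=\max(\xi/2,j+L/2)$. Each
non-empty part contributes at most $C\xi^{-1/4}L^{-1/2}$. Relation (\ref{sup})
also bounds the integral over the whole interval by $C\xi^{-1/2}$. Hence
\be
\fl\int_{\xi/2}^{\xi}\Big(\frac xX\Big)^sp_1p_2\,\rmd x
\leq\frac{C\,(\xi/X)^s}{\xi^{1/4}\sqrt{L+\sqrt\xi}}
\leq\frac{C\,(\xi/X)^{s-1/2}}{X^{1/4}\sqrt{L+\sqrt X}} .
\ee
Summing the geometric series completes the upper bound in Theorem 2.

\subsection{States that attain the bounds}
\label{attain}

Let $u_n^j(r)\propto r^{j+1/2}\rme^{-r^2/2}L_n^j(r^2)$ be normalized on
$(0,\infty)$, so that $(u_n^j)^2\rmd r=p_n^j\,\rmd x$ for $x=r^2$. For fixed $j$
these functions form an orthonormal basis of eigenfunctions of
\be
H_j=-\frac{\rmd^2}{\rmd r^2}+V_j,\qquad V_j=r^2+\frac{j^2-1/4}{r^2},
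\ee
with eigenvalues $4n+2j+2$. Let $K\subset(0,\infty)$ be a closed interval of length
$\delta\leq1$, and put $\Delta=\max_KV_j-\min_KV_j+\delta^{-2}$. We claim that
\be
\int_K(u_n^j)^2\,\rmd r\geq\frac{c\,\delta}{\sqrt\Delta}\qquad\mbox{for some }n .
\label{pigeon}
\ee

To see this, divide $K$ into $\lfloor\delta\sqrt\Delta\rfloor$ equal parts. Each
has length at least $\Delta^{-1/2}$. It therefore supports a smooth function
$\phi$ of unit norm with $\|\phi''\|\leq C\Delta$. Fix a value $V_0$ taken by $V_j$
on $K$. Then $\|(H_j-V_0)\phi\|\leq C_1\Delta$ for an absolute constant $C_1$.

Let ${\cal N}$ be the set of $n$ whose eigenvalues lie within $2C_1\Delta$ of
$V_0$. It has at most $(C_1+1)\Delta$ elements, and Chebyshev's inequality gives
$\sum_{n\in{\cal N}}|\bra\phi|u_n^j\ket|^2\geq3/4$. By the Cauchy-Schwarz
inequality, $\sum_{n\in{\cal N}}\int(u_n^j)^2\rmd r\geq3/4$ on each part. Adding
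the parts and choosing the largest term in the sum over $n$ proves (\ref{pigeon}).

We now take $n_2=0$ and choose $n_1$ by (\ref{pigeon}), with $j=j_1$. In each case
below, $(x/X)^s\geq4^{-s}$ for $r\in K$.

If $X\leq\min(4,L/2)$, take $j_1=L$, $j_2=0$ and $K=[\sqrt X/2,\sqrt X]$. Then
$p_2\geq\rme^{-4}$ on $K$ and $\Delta\leq CL^2/X$. Hence $S_s\geq cX/L\geq c\Phi$.

If $X>4$, take $j_2=\lfloor X\rfloor$ and $K=[\sqrt X-1,\sqrt X]$. For $r\in K$,
Stirling's formula and $\ln y\geq1-1/y$ give
\be
p_2(x)\geq\frac{c}{\sqrt{j_2}}\exp\left[-\frac{(x-j_2)^2}{x}\right]\geq\frac{c}{\sqrt X}.
\ee
Since $V_j'=2(r^4-j^2+1/4)/r^3$, we also have
$\Delta\leq C(1+|j_1^2-X^2|X^{-3/2})$. Thus $S_s\geq c\,(X\Delta)^{-1/2}$.
\begin{itemize}
\item For $X\leq L/2$, choose $j_1=L-j_2$. Then
$\Delta\leq CL(L-2X+\sqrt L)X^{-3/2}$, which gives $S_s\geq c\Phi$.
\item For $X>L/2$, choose $j_1=L+j_2$. Then $\Delta\leq C(L+\sqrt X)X^{-1/2}$,
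which gives the second term of (\ref{thm2}).
\end{itemize}

Finally, for every $X>L/2$,
\be
S_s(L,X)\geq\Big(\frac L{2X}\Big)^sS_s(L,L/2)\geq c\,\Big(\frac LX\Big)^sL^{-1/2}.
\ee
This is the first term of (\ref{thm2}). When $L/2<X\leq4$ it also controls the
second term. Theorem 2 is proved.

\subsection{Dependence on the winding number}

The extremal states of Theorem 1 have no radial nodes. They have $N_i=-M_i=b$ and
$N_f=M_f=L-b$, with $b$ as close as possible to $L/2$. For even $L$, the best
transition therefore reverses the circulation without changing the trap energy.

For these states
$F^*\propto k_\perp^L\exp(-k_\perp^2w_R^2/4)\,\rme^{\rmi L\varphi}$. This is the
angular spectrum of the mode $r_\perp^L\exp(-r_\perp^2/w_0^2)\,\rme^{\rmi L\varphi}$
with $w_0=w_R$. The beam that drives them best is this LG spectrum, cut at the
aperture and multiplied by the polarization vector $\bfT_\perp^*$.

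Their overlap is $p_1p_2=\beta_L(2x)^L\rme^{-2x}/L!$. For a dipole transition with
$\Delta m=\pm1$, relation (\ref{S}) and Theorem 1 thus give
\be
\fl\frac1{L!}\int_0^{2X}y^L\rme^{-y}\,\rmd y\;\leq\;
\frac{4\pi\epsilon_0c\,w_R^2}{Wd^2\beta_L}\,P_{\max}\;\leq\;
1+\frac{(1-\cos\alpha)^2}{2\cos\alpha}.
\label{dipole}
\ee
The left side tends to one when $2X-L\gg\sqrt L$. The right side is below $1.011$
for numerical apertures up to $0.5$. In this range the optimum over all Maxwell
beams and all trap eigenstates is known to about one percent.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{lll}
\hline\hline
Aperture & Electronic transition & $S_s(L,X)$\\
\hline
$X\leq\min(1,L/2)$ & any $s$ & of order $X/L$\\
$1\leq X\leq L/4$ & any $s$ & of order $X^{1/4}/L$\\
$X=\vartheta L$, fixed $\vartheta<1/2$ & any $s$ & of order $L^{-3/4}$\\
$X=\vartheta L$, fixed $\vartheta\geq1/2$ & any $s$ & of order $L^{-1/2}$\\
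$2X-L\gg\sqrt L$ & $s=0$ & asymptotic to $\beta_L/2$\\
$X\geq L^2$ & $s\geq1$ & of order $X^{-1/2}$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Optimal CM factor for the transfer of $L$ units of angular momentum.}
\label{regimes}
\end{table}

Table \ref{regimes} lists the main regimes. The threshold $X=L/2$ means
$kw_R\sin\alpha=\sqrt{2L}$. It has a simple interpretation. The extremal states
lie on a ring of radius about $w_R\sqrt{L/2}$, and at the threshold the azimuthal
phase gradient on this ring equals $k\sin\alpha$. Below the threshold, the
overlap of these states moves out of the aperture, and the states of section
\ref{attain} take over.

We can now compare with the steep decrease found in Refs.~\cite{adc,pavlov}. If the
atom starts in the trap ground state, then $n_1=n_2=0$, $|j_1-j_2|=L$ and
$p_1p_2\leq x^L/L!$. By (\ref{matching}), no beam then exceeds
$P_0\rho_+X^{L+1}/(L+1)!$. Theorem 2 shows that this suppression belongs to the
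initial state. For $X\leq\min(1,L/2)$, the same aperture and power give a strength
of order $X/L$ from a suitable excited level. The construction of section
\ref{attain} finds such a level with $N_i\leq CL^2/X$.

The upper bounds also hold for thermal atoms in an axially symmetric beam. On a
line with given $\Delta N$ and $\Delta M$, each initial eigenstate has at most one
final transverse state. The line strength is then an average of strengths that are
each at most $P_{\max}$.

\section{Conclusions}

We have replaced the small-spread estimate of the CM transition probability by its
optimum over all beams and all trap eigenstates. For wide apertures, the optimal
CM factor is the central binomial expression (\ref{thm1}). We have identified all
the states that reach it, and the corresponding beam is an LG mode with $w_0=w_R$.
Formula (\ref{thm2}) gives the optimum up to constants for any aperture, any $L$,
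and any electronic transition obeying (\ref{weight}). Large transfers of angular
momentum cost only a power of $L$ when the initial motion is suitably prepared,
and no beam improves that power.

The results are limited to first-order transitions in an isotropic harmonic trap.
They are attained in the limit of tight axial confinement. We have not determined
the best constants in Theorem 2.

\appendix

\section{Maxima of Wigner and Laguerre functions}
\label{maxima}

We adapt the Sonin-type comparison that Sz\'asz \cite{szasz} used for Hermite
functions. Haagerup and Schlichtkrull \cite{hs} proved inequalities of the form
(\ref{entry}) and, in the Laguerre limit, (\ref{sup}), with a larger constant. See
Ref.~\cite{baili} for recent related bounds. We include a proof because Theorem 1
needs the constant in (\ref{entry}).

\medskip\noindent{\bf Lemma.} {\it Let $u$, $v$, $\eta$ be smooth real functions on
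an open interval. Suppose that $u$ and $v$ tend to zero at both ends, that
$\eta'<0$, and that
\be
u'=\kappa(\eta u+v),\qquad v'=-\kappa(u+\eta v)
\label{ladder}
\ee
for a constant $\kappa>0$. Then $\max|u|\leq\max|v|$.}

\medskip\noindent{\it Proof.} We may assume that $u$ and $v$ are not identically
zero. Let $u^2$ and $v^2$ be maximal at $y_u$ and $y_v$. At $y_u$ we have
$v=-\eta u$, so the claim holds if $|\eta(y_u)|\geq1$. Assume $|\eta(y_u)|<1$.

At $y_v$ we have $vv''=-\kappa[\kappa(1-\eta^2)+\eta']v^2\leq0$, which forces
$|\eta(y_v)|<1$. Since $\eta$ is monotone, $|\eta|<1$ between the two points.
There we define
\be
f=u^2+\frac{u'^2}{\kappa^2(1-\eta^2)}=v^2+\frac{v'^2}{\kappa^2(1-\eta^2)} .
\ee
The equality of the two expressions follows from (\ref{ladder}), and so does
\be
f'=-\frac{2\eta'\,u'v'}{\kappa^2(1-\eta^2)^2}.
\ee
At $y_u$ we find $(u'v')'=\kappa^2(1-\eta^2)[\kappa(1-\eta^2)-\eta']u^2>0$. Hence
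$f$ has a strict local minimum at $y_u$. Also $v'(y_u)\neq0$, so $y_v\neq y_u$.

The maximum of $f$ between $y_u$ and $y_v$ therefore exceeds $f(y_u)=\max u^2$. It
is attained at $y_v$ or at an interior critical point, and in both cases
$u'v'=0$. At that point $f=u^2$ or $f=v^2$. The first is impossible, so
$\max v^2>\max u^2$. \hfill$\square$

\medskip
We shall use Stirling's bounds \cite{dlmf}, with $z=j+1/2$:
\be
\fl j!\geq\sqrt{2\pi}\,(z/\rme)^z\rme^{-1/(24z)},\qquad
n!\leq\sqrt{2\pi}\,(n+1)^{n+1/2}\rme^{-(n+1)+1/(12n+12)} .
\label{stirling}
\ee

{\it Proof of (\ref{sup}).} By the shift relations of the Laguerre polynomials,
$u=u_n^j$ and $v=-u_{n-1}^{j+1}$ obey (\ref{ladder}), with $\kappa=2\sqrt n$ and
$\kappa\eta=(j+1/2)/r-r$. Applying the Lemma $n$ times, and then
(\ref{stirling}), gives
\be
2\sqrt x\,p_n^j(x)\leq\max_r\,(u_0^{n+j})^2\leq\sqrt{2/\pi}\;\rme^{1/12}<1 .
\ee

{\it Proof of (\ref{entry}).} Let $J=n/2$, and choose $m,m'$ so that
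$|d^J_{m'm}(\pi/2)|$ is largest. The modulus is unchanged by exchanging the indices
or reversing the sign of either. We may therefore assume $m'\geq|m|$. At the angle
$\pi/2$, the three-term recurrence in $m'$ and the maximality give
\be
\fl 2|m|\leq\sqrt{J(J+1)-m'(m'+1)}+\sqrt{J(J+1)-m'(m'-1)}
\leq2\sqrt{J(J+1)-m'^2}.
\ee
Thus $m^2\leq J(J+1)/2$. The numbers $z_\pm=J\pm m+1/2$ then satisfy
$z_++z_-=n+1$ and $z_+z_-\geq(n+1)^2/8$.

For $|m|\leq\mu<J$, the functions $u=\sqrt{\sin\theta}\,d^J_{\mu m}(\theta)$ and
$v=\pm\sqrt{\sin\theta}\,d^J_{\mu+1,m}(\theta)$ obey (\ref{ladder}) on $(0,\pi)$,
for a suitable choice of sign. These are the shift relations of the Jacobi
polynomials, with
\be
\kappa^2=(J-\mu)(J+\mu+1),\qquad
\kappa\eta=\frac{(\mu+1/2)\cos\theta-m}{\sin\theta}.
\ee
Here $\eta'<0$ because $\mu\geq|m|$. Raising $\mu$ from $m'$ to $J$ and using the
explicit form of $d^J_{Jm}$, we obtain
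\be
\fl|d^J_{m'm}(\pi/2)|^2\leq\max_\theta\,\sin\theta\,|d^J_{Jm}(\theta)|^2
=2\bin{n}{J+m}\frac{z_+^{z_+}z_-^{z_-}}{(n+1)^{n+1}} .
\ee
By (\ref{stirling}), the square of the right side is at most
\be
\fl\frac{2}{\pi(n+1)}\exp\left[\frac1{6(n+1)}+\frac{n+1}{12z_+z_-}\right]
\leq\frac{2}{\pi(n+1)}\exp\left[\frac5{6(n+1)}\right]
\leq\frac2{\pi(n+1/6)} .
\ee
The last step uses $\rme^y\leq1/(1-y)$.

\section{Overlaps away from $x=j$}
\label{tails}

Write $p=p_n^j$ and $\bra\cdot\ket$ for the average over $y$ with density $p(y)$.
Put
\be
\fl\nu=2n+j+1,\quad g=\sqrt{n(n+j)},\quad
G=\sqrt{(n+1/2)(n+j+1/2)},\quad x_\pm=\nu\pm2G .
\ee
Then $x_-x_+=j^2$, $g\leq G$ and $4G^2\geq\nu\geq1$. By the three-term recurrence,
$p$ has mean $\nu$ and variance $2G^2+1/2\leq4G^2$.

{\it A monotone envelope.} The signed square root $f$ of $p$ solves
$x(xf')'+Qf=0$, where $Q=(x-x_-)(x_+-x)/4$. The function ${\cal E}=(xf')^2+Qf^2$
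vanishes at $0$ and at $\infty$, and ${\cal E}'=Q'p$. Hence
\be
{\cal E}(x)=\frac12\int_0^x(\nu-y)\,p\,\rmd y=\frac12\int_x^\infty(y-\nu)\,p\,\rmd y
\leq\frac{\bra|y-\nu|\ket}4\leq\frac G2 .
\label{energy}
\ee
On $(x_-,x_+)$ we have $p\leq{\cal E}/Q$ and $({\cal E}/Q)'=-Q'(xf')^2/Q^2$. The
envelope ${\cal E}/Q$ thus decreases up to $\nu$ and increases afterwards.

{\it Exponential moments.} The multiplication formula \cite{dlmf}
\be
L_n^j(\lambda y)=\sum_{i=0}^n\bin{n+j}{i}\lambda^{n-i}(1-\lambda)^iL_{n-i}^j(y)
\ee
and orthogonality give, for $t>-1$,
\be
\bra\rme^{-ty}\ket=(1+t)^{-\nu}\sum_i\bin ni\bin{n+j}{i}t^{2i}.
\ee
Let $0<t\leq1$, $n\geq1$ and $\gamma=\sqrt{(n+j)/n}$. The sum equals
$(1+t\gamma)^n(1+t/\gamma)^{n+j}$ times the probability that two independent
binomial variables coincide. They have $n$ and $n+j$ trials, with odds $t\gamma$
and $t/\gamma$. The second has variance at least $tg/4$. Its largest point
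probability, and hence the coincidence probability, is at most $C(1+tg)^{-1/2}$.

The logarithmic derivative of the prefactor is
\be
g\left[\frac1{1+t\gamma}+\frac1{1+t/\gamma}\right]\leq\frac{2g}{1+t},
\ee
so the prefactor is at most $(1+t)^{2g}$. We conclude that
\be
\fl\bra\rme^{-ty}\ket\leq\frac{C\,(1+t)^{-(\nu-2g)}}{\sqrt{1+tg}}\quad(0<t\leq1),
\qquad
\bra\rme^{ty}\ket\leq\frac{C\,(1-t)^{-(\nu+2g)}}{\sqrt{1+tg}}\quad(0<t<1).
\label{laplace}
\ee
For $n=0$ the sum equals one, and these bounds are immediate.

{\it Proof of (\ref{left}).} Put $\xi=\min(Y,\max(1,x_-))$ and $t=\xi^{-1/2}$.
Then $z=t(\nu-2g-\xi)\geq0$. Since $\ln(1+t)\geq t-t^2/2\geq t/2$, relation
(\ref{laplace}) gives
\be
\Lambda:=\bra\rme^{-t(y-\xi)}\ket\leq C\rme^{-z/2}(1+tg)^{-1/2}.
\ee
With $\mu=\nu-2g-1\leq\xi+z\sqrt\xi$ we have $j^2=\mu(\mu+4g)$. It follows that
$j^2-\xi^2\leq4\xi^{3/2}(1+z)^2(1+tg)$, and therefore
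\be
\frac{\Lambda}{\sqrt\xi}\leq\frac{C\xi^{1/4}}{\sqrt{j^2-\xi^2}}
\leq\frac{CY^{1/4}}{\sqrt{j^2-Y^2}} .
\ee
It remains to bound the integral by $C\Lambda/\sqrt\xi$. Let $x_1=\xi+\sqrt\xi$.
For $x\leq x_1$, relation (\ref{sup}) and $\tilde p\leq1$ imply
$\tilde p(x)\leq C\xi^{-1/2}\rme^{-t(x-\xi)}$. So $[0,x_1]$ contributes at most
$C\Lambda/\sqrt\xi$.

If $x_1<Y$, then $\xi\geq x_-$ and $x_1<j<\nu$. Writing
$\nu-y=(\nu-x_1)+(x_1-y)$ in (\ref{energy}), we find
\be
\fl{\cal E}(x_1)\leq C(\nu-x_1+\sqrt\xi)\Lambda,\qquad
4Q(x_1)\geq\sqrt\xi\,(\nu-x_1+2G).
\ee
Since $2G\geq\sqrt\nu\geq\sqrt\xi$, the monotone envelope gives
$p\leq C\Lambda/\sqrt\xi$ on $[x_1,Y]$. As $\tilde p$ has total mass one, this
proves (\ref{left}).

{\it Proof of (\ref{right}).} Put $h=Y-j$. If $h\leq\sqrt Y$, the claim follows
from (\ref{sup}). Let $h>\sqrt Y$, $\xi=\max(Y,x_+)$ and $t=1/(2\sqrt\xi)$. Then
$z=t(\xi-\nu-2g)\geq0$. Since $-\ln(1-t)\leq t+t^2$, relation (\ref{laplace})
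gives
\be
\Lambda:=\bra\rme^{t(y-\xi)}\ket\leq C\rme^{-z}(1+tg)^{-1/2}.
\ee
Because $n\leq g$, we have
$\xi-j\leq2z\sqrt\xi+1+4g\leq8\sqrt\xi\,(1+z)(1+tg)$. Therefore
\be
\frac\Lambda{\sqrt\xi}\leq\frac{C}{\xi^{1/4}\sqrt{\xi-j}}\leq\frac{C}{Y^{1/4}\sqrt h}.
\ee
Let $x_1=\xi-\sqrt\xi$. We cover $[Y,\infty)$ by three intervals, of which the
first two may be empty.
\begin{itemize}
\item On $[Y,\nu]$ we have $Q\geq hG/2$, because $x_-\leq j$. By (\ref{energy}),
$p\leq1/h\leq Y^{-1/4}h^{-1/2}$.
\item If $x_1>\max(Y,\nu)$, then $\xi=x_+\leq8G^2$. Moreover
${\cal E}(x_1)\leq C(x_1-\nu+\sqrt\xi)\Lambda$ and
$4Q(x_1)=\sqrt\xi\,(x_1-\nu+2G)$. The monotone envelope gives
$p\leq C\Lambda/\sqrt\xi$ on $[\max(Y,\nu),x_1]$.
\item For $x\geq\max(Y,x_1)$ we have $x\geq\xi/4$, so
$\tilde p(x)\leq C\xi^{-1/2}\rme^{t(x-\xi)}$. This interval contributes at most
$C\Lambda/\sqrt\xi$.
\end{itemize}
Adding the three contributions proves (\ref{right}).

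\end{document}
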